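\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}

\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\PGL}{\operatorname{PGL}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\Chow}{\operatorname{Chow}}
\newcommand{\CQ}{X/\!/^{ch}G}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exmp}[thm]{Example}
\newtheorem{rem}[thm]{Remark}

\begin{document}
\pagestyle{plain}
\title{Chow Fibers and the Closure of the Orbit Relation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

When an algebraic group $G$ acts on a complex projective variety $X$, the closures of the generic orbits form a family of algebraic cycles. The Chow quotient $\CQ$ of \cite{KSZ} and \cite{Ka} consists of these cycles and their limits, which are called {\it Chow fibers}. The definition does not say how to find the points of a limit cycle. The main theorem of Hu's paper \cite{Hu}, his Theorem 3.13, supplies a rule, called {\it perturbing-translating-specializing} (PTS). The purpose of this paper is to give a short and elementary proof of it.

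An example shows what the rule says. Let $\C^*$ act on $\PP^2$ by
$$\lambda\cdot[z_0:z_1:z_2]=[\lambda^{-1}z_0:z_1:\lambda^2z_2].$$
For $s\ne0$, the orbit of $[1:1:s]$ is dense in the cuspidal cubic $z_0^2z_2=sz_1^3$. As $s\to0$, the cubic breaks into the line $z_2=0$ and the double line $z_0^2=0$. So $x=[1:1:0]$ and $y=[0:1:1]$ lie on one Chow fiber. We can travel from $x$ to $y$ without mentioning cycles. Perturb $x$ to $\varphi(t)=[1:1:t^2]$, translate by $g(t)=t^{-1}$ to obtain $[t:1:1]$, and specialize to $t=0$.

Hu proves that such a pair $(\varphi,g)$ exists precisely when $x$ and $y$ lie on a common Chow fiber. He assumes that $G$ is a torus acting generically freely, that $X$ is smooth, and that $x$ and $y$ have finite isotropy. We prove the same statement for any connected linear algebraic group, any irreducible projective variety, and any two points (Theorem \ref{main}).

The idea is to compare both sides with a third condition: the pair $(x,y)$ lies in the closure of the orbit relation
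$$\{(u,\,g\cdot u)\mid u\in X,\ g\in G\}\subset X\times X.$$
The comparison with Chow fibers comes from the continuity of the roots of a polynomial in one variable, applied to Chow forms. The comparison with PTS comes from drawing one curve in the closure of the graph of the action. This curve gives $\varphi$ and $g$ at the same time.

By contrast, Hu chooses $\varphi$ first and then constructs $g$. For this he uses the moment polytope to find a GIT quotient in which $y$ is stable, Kapranov's morphism from $\CQ$ to that quotient, a theorem of Bia{\l}ynicki-Birula and Sommese on the intersection of a Chow fiber with the stable locus, and Luna's slice theorem. The closest later work that we know is Gotou's \cite[\S\S3.2--3.3]{Go}. It lifts a general point of a component of a limit cycle over a finite extension of a discrete valuation ring, and then reaches a given point with finite isotropy by a translation. Doing this twice gives another proof of the harder half of Hu's theorem. That route passes through flat closures and the theorem that Chow forms are compatible with specialization of cycles. Our proof uses none of these tools. Of the Chow variety we need only that it is compact and that a Chow form vanishes exactly on the linear spaces meeting the cycle.

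The ingredients have a history. Hu attributes the PTS relation to Neretin, who built quotients from Hausdorff limits of orbit closures \cite{Ne}. Such quotients are compared with Hilbert quotients in \cite{GK}, and with Chow quotients of Grassmannians in \cite[\S6.3]{BHKL}. The continuity of supports (Lemma \ref{support}) is classical in the theory of cycle spaces \cite{Ba}. P\"uttmann \cite{Pu} used that theory to relate inseparable orbits of free $\C$-actions on affine space to limit cycles, a precursor of the equivalence of (a) and (b) in Theorem \ref{main}. Choosing a curve in the closure of a graph is also a standard device; see for instance \cite[\S2.2]{Go}. Thus we claim no novelty for the statements of our two lemmas, although we prove both. Our contribution is the reduction of the whole theorem to them.

\section{Chow Variety and Chow Quotient}

\subsection{Closures and arcs}
Varieties are over $\C$. Topological terms refer to the classical topology unless we say ``Zariski''. We write $\Delta$ for the open unit disk and $\Delta^*=\Delta\setminus\{0\}$. We use two textbook facts.
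\begin{enumerate}
\item A constructible subset of a variety, such as the image of a morphism, has the same closure in the two topologies \cite[I.10]{Red}. In particular, a nonempty Zariski open subset of an irreducible variety is dense.
\item Any two distinct points of an irreducible projective variety lie on an irreducible curve in that variety \cite[\S6]{AV}.
\end{enumerate}

\begin{lem}
\label{arc}
Let $V$ be a nonempty Zariski open subset of an irreducible projective variety $W$, and let $w\in W$. There is a holomorphic map $h:\Delta\to W$ with $h(0)=w$ and $h(\Delta^*)\subset V$.
\end{lem}

\begin{proof}
If $w\in V$, take $h$ constant. Otherwise join $w$ to a point of $V$ by an irreducible curve. Only finitely many points of its normalization map outside $V$. Take a small coordinate disk in the normalization, centered at a point over $w$.
\end{proof}

\subsection{Chow variety}
Our reference is \cite[Chapter 3, \S2 and Chapter 4, \S1]{GKZ}. Let $q$ be an effective cycle of dimension $k$ and degree $d\ge1$ in $\PP^N$, with support $|q|$. Let $E$ be the vector space of $(k+1)$-tuples $\ell=(\ell_0,\dots,\ell_k)$ of linear forms on $\C^{N+1}$, and let $\Lambda(\ell)\subset\PP^N$ be the common zero set of the $\ell_i$. The {\it Chow form} of $q$ is a nonzero polynomial $R_q$ on $E$, homogeneous of degree $d$ in each $\ell_i$ and defined up to a scalar. By its construction,
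\begin{equation}
\label{form}
R_q(\ell)=0\quad\Longleftrightarrow\quad\Lambda(\ell)\cap|q|\ne\emptyset.\tag{$*$}
\end{equation}
For a projective variety $X\subset\PP^N$, the map $q\mapsto[R_q]$ identifies the set of such cycles supported in $X$ with a Zariski closed subset of a projective space. This is the Chow variety $\Chow_{k,d}(X)$. It is compact, and $q_n\to q$ means that, after scaling, $R_{q_n}\to R_q$ coefficient by coefficient.

\subsection{Definition of Chow quotient}
From now on, a connected linear algebraic group $G$ acts algebraically on an irreducible projective variety $X\subset\PP^N$. The action need not extend to $\PP^N$.

\begin{defn}[Kapranov \cite{Ka}]
Let $U\subset X$ be a nonempty invariant Zariski open subset, so small that the orbit closures of its points have a common dimension $k$ and degree $d$ and define a morphism
$$c:U\to\Chow_{k,d}(X),\qquad c(u)=[\overline{G\cdot u}].$$
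The {\it Chow quotient} $\CQ$ is the closure of $c(U)$. A point of $X$ {\it belongs to the Chow fiber} over $q\in\CQ$ if it lies in $|q|$.
\end{defn}

By fact (1), the closures of $G\cdot u$ and of $c(U)$ may be taken in either topology.

\section{Chow Quotient: elementary approach}

\subsection{The support of a limit cycle}

\begin{lem}
\label{support}
Let $q_n\to q$ in $\Chow_{k,d}(X)$, and let $x\in X$. Then $x\in|q|$ if and only if there are points $x_n\in|q_n|$ with $x_n\to x$.
\end{lem}

\begin{proof}
We may ignore finitely many $n$. Scale the Chow forms so that $R_{q_n}\to R_q$. Choose $\ell\in E$ with
$$x\in\Lambda(\ell),\qquad\Lambda(\ell)\cap|q|\subset\{x\}.$$
This is possible because a general hyperplane through $x$ lowers the dimension of any given nonempty subvariety of $\PP^N\setminus\{x\}$, so that $k+1$ successive cuts leave nothing of $|q|\setminus\{x\}$.

Suppose that $x_n\in|q_n|$ and $x_n\to x$. Take a coordinate $z$ with $z(x)\ne0$, and put $\ell^{(n)}_i=\ell_i-(\ell_i/z)(x_n)\,z$. Then $\ell^{(n)}\to\ell$ and $x_n\in\Lambda(\ell^{(n)})$. By \eqref{form},
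$$R_q(\ell)=\lim R_{q_n}(\ell^{(n)})=0.$$
So $\Lambda(\ell)$ meets $|q|$, and it can do so only at $x$. Hence $x\in|q|$.

Conversely, suppose that $x\in|q|$, so that $R_q(\ell)=0$. Restrict the Chow forms to an affine line in $E$ through $\ell$ on which $R_q$ is not identically zero. By continuity of roots (Hurwitz's theorem), $R_{q_n}$ has a zero $\ell^{(n)}$ with $\ell^{(n)}\to\ell$. By \eqref{form}, we can pick $x_n\in\Lambda(\ell^{(n)})\cap|q_n|$. The limit of any convergent subsequence of $(x_n)$ lies in $\Lambda(\ell)$, and it lies in $|q|$ by the implication already proved. Hence it equals $x$. Since $X$ is compact, $x_n\to x$.
\end{proof}

\subsection{Perturbing, translating and specializing}
Fix any nonempty Zariski open subset $\Omega\subset X$, to serve as the set of generic points.

\begin{thm}
\label{main}
For any two points $x,y\in X$, the following are equivalent.
\begin{enumerate}
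\item[(a)] There is $q\in\CQ$ such that $x$ and $y$ both belong to the Chow fiber over $q$.
\item[(b)] There are sequences $x_n\in X$ and $g_n\in G$ with $x_n\to x$ and $g_n\cdot x_n\to y$.
\item[(c)] There are holomorphic maps $\varphi:\Delta\to X$ and $g:\Delta^*\to G$ with
$$\varphi(0)=x,\qquad\varphi(\Delta^*)\subset\Omega,\qquad\lim_{t\to0}g(t)\cdot\varphi(t)=y.$$
\end{enumerate}
\end{thm}

\begin{proof}
Note first that in (b) we may always take $x_n\in U\cap\Omega$. Indeed, this set is dense and each $g_n$ acts continuously. So we can move $x_n$ into it while displacing both $x_n$ and $g_n\cdot x_n$ by less than $1/n$ in a fixed metric on $X$.

(a) $\Rightarrow$ (b). Choose $u_n\in U$ with $c(u_n)\to q$. Lemma \ref{support} gives $x_n,y_n\in\overline{G\cdot u_n}$ with $x_n\to x$ and $y_n\to y$. After moving these points by less than $1/n$, we may assume that they lie in $G\cdot u_n$. Then $y_n=g_n\cdot x_n$ for some $g_n\in G$.

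(b) $\Rightarrow$ (a). The support of $c(x_n)$ contains $x_n$ and $g_n\cdot x_n$. By compactness, a subsequence of $c(x_n)$ converges to some $q\in\CQ$. Lemma \ref{support} gives $x,y\in|q|$.

(b) $\Rightarrow$ (c). Let $\overline G$ be a projective variety containing $G$ as a Zariski open subset, for instance the closure of $G\subset\GL(r)$ in $\PP^{r^2}$. The graph
$$V=\{(g,\,u,\,g\cdot u)\mid g\in G,\ u\in\Omega\}$$
is irreducible and Zariski closed in $G\times\Omega\times X$. Hence it is Zariski open in its closure $W\subset\overline G\times X\times X$. A subsequence of $(g_n)$ converges to some $\gamma\in\overline G$, and so $(\gamma,x,y)\in W$. Lemma \ref{arc} gives a holomorphic map
$$(g,\varphi,\psi):\Delta\to W$$
sending $0$ to $(\gamma,x,y)$ and $\Delta^*$ into $V$. Thus $\varphi(0)=x$, and for $t\ne0$ we have $g(t)\in G$, $\varphi(t)\in\Omega$ and $g(t)\cdot\varphi(t)=\psi(t)$. The last point tends to $\psi(0)=y$.

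(c) $\Rightarrow$ (b). Evaluate $\varphi$ and $g$ along a sequence in $\Delta^*$ tending to $0$.
\end{proof}

\begin{rem}
In \cite{Hu}, a generic map $\varphi$ is one sending $\Delta^*$ into $U_0\cap U$, where $U_0$ is a nonempty Zariski open set of points with trivial isotropy. So \cite[Theorem 3.13]{Hu} is a special case of (a) $\Leftrightarrow$ (c), with $\Omega=U_0\cap U$. The version for point configurations \cite[Theorem 3.19]{Hu}, obtained there through the Gelfand--MacPherson correspondence, follows by taking $G=\PGL(r+1)$ and $X=(\PP^r)^m$.
\end{rem}

\begin{rem}
The implication (c) $\Rightarrow$ (b) uses only the two limits. Hence the theorem remains true with ``continuous'' in place of ``holomorphic''.
\end{rem}

\begin{rem}
If $G=(\C^*)^r$, the translation can be taken to be a constant times a one-parameter subgroup. To see this, use $\overline G=(\PP^1)^r$ in the proof. The coordinates of $g$ are then meromorphic at $0$. So $g(t)=e(t)\lambda(t)$, where $e:\Delta\to G$ is holomorphic and $\lambda(t)=(t^{a_1},\dots,t^{a_r})$ with integers $a_i$. It follows that $e(0)\lambda(t)\cdot\varphi(t)\to y$.
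\end{rem}

\begin{exmp}
There is a reason for choosing $\varphi$ and $g$ together. In the example of the introduction, the arc $\varphi(t)=[1:1:t]$ also starts at $x$, and its orbit closures tend to the same Chow fiber. Yet no continuous $g:\Delta^*\to\C^*$ satisfies $g(t)\cdot\varphi(t)\to y$. This would force $t\,g(t)^2\to1$, whereas $t\,g(t)^2$ has odd winding number on every small circle about $0$. An argument that fixes $\varphi$ first must therefore allow a ramified change of parameter. In our proof the issue does not arise.
\end{exmp}

\subsection{Several points on a prescribed Chow fiber}
By adding coordinates to the graph, we can prescribe the point $q$ and treat any finite number of points with one arc.

\begin{prop}
Let $q\in\CQ$. Points $x,y_1,\dots,y_m$ of $X$ all lie in $|q|$ if and only if there are holomorphic maps $\varphi:\Delta\to X$ and $g_1,\dots,g_m:\Delta^*\to G$ with $\varphi(0)=x$, $\varphi(\Delta^*)\subset U\cap\Omega$, and
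$$\lim_{t\to0}c(\varphi(t))=q,\qquad\lim_{t\to0}g_i(t)\cdot\varphi(t)=y_i\quad(1\le i\le m).$$
\end{prop}

\begin{proof}
Given the maps, apply Lemma \ref{support} to $c(\varphi(t_n))$ for a sequence $t_n\to0$ in $\Delta^*$.

Conversely, let the points lie in $|q|$, and choose $u_n\in U$ with $c(u_n)\to q$. As in (a) $\Rightarrow$ (b), there are $x_n\in G\cdot u_n$ and $g_{i,n}\in G$ with $x_n\to x$ and $g_{i,n}\cdot x_n\to y_i$. Also $c(x_n)=c(u_n)\to q$. Since $c$ is continuous, we can move $x_n$ into $U\cap\Omega$ without changing these limits. Consider the graph of the morphism
\begin{align*}
G^m\times(U\cap\Omega)&\longrightarrow X^m\times(\CQ),\\
(g_1,\dots,g_m,u)&\longmapsto(g_1\cdot u,\dots,g_m\cdot u,\,c(u)).
\end{align*}
It is irreducible and Zariski open in its closure in $\overline G^{\,m}\times X\times X^m\times(\CQ)$. By compactness of $\overline G^{\,m}$, this closure contains a point of the form $(\gamma_1,\dots,\gamma_m,x,y_1,\dots,y_m,q)$. Lemma \ref{arc}, applied at that point, gives the maps.
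\end{proof}

\end{document}
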